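# Arithmetic Traces and Haar Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Haar state of a compact quantum group of Kac type is a trace, so it assigns a dimension to each idempotent matrix over the Hopf algebra of the quantum group. For duals of discrete groups, Zalesskii proved that this dimension is rational. His proof reduces the trace modulo primes, which is already impossible for $SU(2)$. In this paper, we introduce arithmetic Hopf algebras, whose Haar functional agrees on each finite-dimensional subspace with some trace that can be reduced modulo primes. Our main theorem is that Zalesskii's theorem holds for every arithmetic Hopf algebra. This covers all compact quantum groups of Kac type with an inner faithful matrix model, and all crossed products of profinite groups or compact connected Lie groups by discrete groups. The class is closed under tensor products, free products and topological generation. We do not settle the Kac case in full. We end with separating examples, including a quantum group of Kac type which is not arithmetic.

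## 1 Introduction

The group algebra $\mathbb{C}\Gamma$ of a discrete group has a canonical trace, given by the coefficient of the identity. Kaplansky [11] showed that the trace of an idempotent is a real algebraic number, and conjectured that it is rational. This was proved by Zalesskii [22], and Bass [4] later extended the method to the other conjugacy classes. An exposition of both results can be found in [6]. A recent preprint [13] proves the Bass trace conjecture for all discrete groups.

Group algebras are the cocommutative examples of the Hopf algebras of compact quantum groups [21], known as CQG algebras (Definition 2.2). Kaplansky's problems on group algebras can therefore be posed for compact quantum groups, as is done for instance in [8]. The canonical trace becomes the Haar state, which is a trace exactly when the quantum group is of Kac type. The problem we study is whether the Haar trace of an idempotent matrix is then always rational (Question 2.4).

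The answer is yes for compact groups, where the Haar trace is an average of ranks over finitely many open cosets. It is also yes for finite quantum groups, where the Haar trace is the normalized character of the regular representation. For certain families, such as the free orthogonal and free unitary quantum groups, it follows from the computation of the K-theory of their C\*-algebras [17, 18]. However, C\*-algebraic K-theory cannot give a general answer, since rationality can fail in the C\*-completion (Example 8.3).

There are two obstacles to adapting Zalesskii's proof. The first is that it uses a basis which is closed under multiplication, and a CQG algebra need not have one. The second is that the Haar trace may admit no reduction modulo any prime. For $SU(2)$, the moments of a single element are the numbers $1/(k+1)$ (Example 8.1).

We remove the first obstacle by using the comultiplication in place of a basis. In characteristic $p$, taking $p$-th powers induces an operation on traces which respects convolution (Lemma 4.1). A rank argument then replaces the computation with group elements (Proposition 4.2). This argument needs invariance of the trace at only one element, which also deals with the second obstacle. We are free to replace the Haar trace by any trace that agrees with it on a suitable finite-dimensional subspace.

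This leads to the notions of arithmetic trace (Definition 3.1) and arithmetic bialgebra (Definition 3.3). Our main result is that over an arithmetic bialgebra, the Haar trace of every idempotent matrix is rational (Theorem 4.4). We then show that a compact quantum group is arithmetic if it is generated by matrix models and arithmetic quantum subgroups (Proposition 5.3). Tensor products and free products preserve the property (Proposition 6.1), and it holds for two large classes of crossed products (Proposition 7.2). To our knowledge, rationality was not previously known for any of these classes in this generality.

The strategy of reducing modulo primes, the additivity of $p$-th powers under a trace, and the number-theoretic Lemma 4.3 all come from Zalesskii and Bass. The averaging in Lemma 5.1 comes from Woronowicz's construction of the Haar state [21], and was applied to matrix models by Banica, Franz and Skalski [3].

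Our answer to Question 2.4 is a partial one. There are compact quantum groups of Kac type which are not arithmetic (Example 8.4), and Theorem 4.4 does not apply to them.

## 2 Compact Quantum Groups

This section fixes notation and recalls the facts about compact quantum groups that we need. Algebras are unital, and are over $\mathbb{C}$ unless another field is named. We refer to [16] for coalgebras. We will often use that each finite subset of a coalgebra lies in a finite-dimensional subcoalgebra.

A **trace** on an algebra $B$ is a linear functional $\varphi$ such that $\varphi(ab)=\varphi(ba)$. No positivity or normalization is assumed. For a matrix $u\in M_n(B)$, we write
$$\mathrm{tr}(u)=\sum_i u_{ii}\in B, \qquad \varphi[u]=\big(\varphi(u_{ij})\big)_{i,j}.$$

**Definition 2.1.** [16] Let $(A,\Delta,\varepsilon)$ be a bialgebra. The **convolution** of two linear functionals is $\varphi*\psi=(\varphi\otimes\psi)\circ\Delta$. A **Haar functional** is a linear functional $h$ such that $h(1)=1$ and, for all $a\in A$,
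$$(\mathrm{id}\otimes h)\Delta(a)=h(a)1=(h\otimes\mathrm{id})\Delta(a). \tag{1}$$

A Haar functional is unique if it exists, and a Hopf algebra has one if and only if it is cosemisimple. The convolution of two traces is a trace, because $\Delta$ is an algebra morphism.

**Definition 2.2.** [9] A **unitary corepresentation** of a Hopf $*$-algebra $A$ is a unitary matrix $u\in M_d(A)$ such that $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. Its space of **invariant vectors** is
$$\mathrm{Fix}(u)=\{v\in\mathbb{C}^d : uv=v \text{ in } A^d\}.$$
A **CQG algebra** is a Hopf $*$-algebra which is spanned by the entries of its unitary corepresentations.

For such a matrix $u$, we have $\varepsilon[u]=I$ and $(\varphi*\psi)[u]=\varphi[u]\,\psi[u]$.

**Proposition 2.3.** [9, 21] *Every CQG algebra $A$ has a Haar functional $h$, and it is a faithful state. For each unitary corepresentation $u$, the matrix $h[u]$ is the orthogonal projection onto $\mathrm{Fix}(u)$. Furthermore, $h$ is a trace if and only if the antipode satisfies $S^2=\mathrm{id}$.*

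When $h$ is a trace, $A$ is said to be of **Kac type**. We can now state the problem.

**Question 2.4.** Let $A$ be a CQG algebra of Kac type, and let $e\in M_n(A)$ be an idempotent. Is $h(\mathrm{tr}(e))$ rational?

## 3 Arithmetic Traces

We now introduce the traces that can be reduced modulo primes. By a **word** in a subset $X$ of an algebra, we mean a finite and possibly empty product of elements of $X$. We write $\langle X\rangle$ for the subalgebra generated by $X$.

**Definition 3.1.** A trace $\varphi$ on an algebra $B$ is **arithmetic** if, for every finite subset $X\subseteq B$, some finitely generated subring of $\mathbb{C}$ contains the values of $\varphi$ on all words in $X$.

**Lemma 3.2.**

1. *If $B=\langle Y\rangle$, it suffices to check Definition 3.1 for the finite subsets of $Y$.*
2. *The composite of an arithmetic trace with an algebra morphism is arithmetic.*
3. *The normalized trace on $M_r(\mathbb{C})$ is arithmetic.*
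4. *The arithmetic traces on a bialgebra form a unital subalgebra of the convolution algebra.*

*Proof.* For (1), write the elements of $X$ as linear combinations of words in a finite subset of $Y$, and adjoin the coefficients to the ring given by that subset. Part (2) is immediate. For (3), use the ring generated by $1/r$ and the entries of the matrices in $X$.

For (4), it is clear that $\varepsilon$ is arithmetic, and that linear combinations of arithmetic traces are arithmetic. Let $\varphi$ and $\psi$ be arithmetic, and let $X$ be finite. For each $x\in X$, write $\Delta(x)$ as a finite sum of tensors $x'\otimes x''$, and let $X'$ be the finite set of all factors that occur. For a word $w$ in $X$, the element $\Delta(w)$ is a sum of tensors $w'\otimes w''$ of words in $X'$. So $(\varphi*\psi)(w)$ lies in the ring generated by the two rings which $\varphi$ and $\psi$ associate to $X'$. ∎

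**Definition 3.3.** A bialgebra $A$ with a Haar functional $h$ is **arithmetic** if, for every finite-dimensional subcoalgebra $C\subseteq A$ containing $1$, there is an arithmetic trace $\eta$ on $\langle C\rangle$ such that $\eta|_C=h|_C$.

The trace $\eta$ may depend on $C$, and it need not be invariant or positive. Taking $C$ to contain $a$, $b$, $ab$ and $ba$ shows that $h$ is a trace. Thus an arithmetic CQG algebra is of Kac type.

**Example 3.4.** The Haar functional of $\mathbb{C}\Gamma$ takes only the values $0$ and $1$ on words in $\Gamma$. So $\mathbb{C}\Gamma$ is arithmetic, with $\eta=h$.

## 4 Haar Traces of Idempotents

In this section we prove the main theorem. We begin in positive characteristic. Let $k$ be a perfect field of characteristic $p>0$. For a trace $\varphi$ on a $k$-algebra $B$, define
$$(V\varphi)(b)=\varphi(b^p)^{1/p}.$$
The first two parts of the next lemma are classical [4, 22].

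**Lemma 4.1.** *Let $\varphi$ and $\psi$ be traces on $B$.*

1. *$V\varphi$ is a trace, and $V(\lambda\varphi+\psi)=\lambda^{1/p}V\varphi+V\psi$ for $\lambda\in k$.*
2. *If $e\in M_n(B)$ is idempotent, then $(V\varphi)(\mathrm{tr}(e))=\varphi(\mathrm{tr}(e))^{1/p}$.*
3. *If $B$ is a bialgebra, then $V(\varphi*\psi)=V\varphi*V\psi$.*

*Proof.* Expand $(b_1+\dots+b_m)^p$. Cyclic rotation permutes the non-constant sequences of indices in orbits of size $p$, and a trace is constant on each orbit. So every trace satisfies
$$\varphi\big((b_1+\dots+b_m)^p\big)=\varphi(b_1^p)+\dots+\varphi(b_m^p). \tag{2}$$
Together with $\varphi((ab)^p)=\varphi((ba)^p)$, this gives (1).

For (2), apply equation (2) to the trace $\varphi\circ\mathrm{tr}$ on $M_n(B)$ and the sum $e=\sum_{i,j}e_{ij}E_{ij}$. The off-diagonal summands have square zero. Therefore
$$\varphi(\mathrm{tr}(e))=\varphi(\mathrm{tr}(e^p))=\sum_i\varphi(e_{ii}^p)=\varphi(\mathrm{tr}(e)^p).$$

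For (3), write $\Delta(b)=\sum_i b_i'\otimes b_i''$, and apply equation (2) to the trace $\varphi\otimes\psi$:
$$(\varphi*\psi)(b^p)=(\varphi\otimes\psi)\big(\Delta(b)^p\big)=\sum_i\varphi\big((b_i')^p\big)\,\psi\big((b_i'')^p\big).$$
Taking $p$-th roots gives the claim. ∎

The next proposition assumes invariance at only one element.

**Proposition 4.2.** *Let $B$ be a bialgebra over $k$, let $e\in M_n(B)$ be idempotent, and set $x=\mathrm{tr}(e)$. Let $\eta$ be a trace on $B$ such that $\eta(1)=1$ and*
$$(\mathrm{id}\otimes\eta)\Delta(x)=\eta(x)1=(\eta\otimes\mathrm{id})\Delta(x).$$
*Then $\eta(x)\in\mathbb{F}_p$.*

*Proof.* Set $\theta=\eta(x)$. We may assume that $\theta\neq0$. On the vector space of all traces on $B$, define the bilinear form
$$\beta(\varphi,\psi)=(\varphi*\psi)(x).$$
The hypothesis on $\eta$ gives
$$\beta(\varphi,\eta)=\varphi(1)\,\theta=\beta(\eta,\varphi), \tag{3}$$
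while parts (2) and (3) of Lemma 4.1 give
$$\beta(V\varphi,V\psi)=\beta(\varphi,\psi)^{1/p}. \tag{4}$$

Since $\Delta(x)$ is a finite sum of tensors, $\beta$ has finite rank $r$. Choose traces $\varphi_1,\dots,\varphi_r$ and $\psi_1,\dots,\psi_r$ such that the matrix $(\beta(\varphi_i,\psi_j))$ is invertible. By (4), the matrix $(\beta(V\varphi_i,V\psi_j))$ is also invertible. So the functionals $\beta(-,V\psi_j)$ form a basis of the $r$-dimensional space of all functionals $\beta(-,\psi)$.

Write $\beta(-,\eta)=\sum_j\lambda_j\,\beta(-,V\psi_j)$, and set $\psi=\sum_j\lambda_j^p\psi_j$. By Lemma 4.1(1),
$$\beta(-,\eta)=\beta(-,V\psi). \tag{5}$$
Evaluating (5) at $\eta$ and using (3) gives $\theta=\psi(1)^{1/p}\theta$. Hence $\psi(1)=1$. We now compute:
$$\begin{aligned}
\theta&=\beta(V\eta,\eta) &&\text{by (3), as } (V\eta)(1)=1\\
&=\beta(V\eta,V\psi) &&\text{by (5)}\\
&=\beta(\eta,\psi)^{1/p} &&\text{by (4)}\\
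&=\theta^{1/p} &&\text{by (3), as } \psi(1)=1.
\end{aligned}$$
So $\theta^p=\theta$, that is, $\theta\in\mathbb{F}_p$. ∎

We return to characteristic zero with the following standard lemma, which is also the last step in Zalesskii's proof.

**Lemma 4.3.** *Let $R\subseteq\mathbb{C}$ be a finitely generated subring, and let $\theta\in R$. Suppose that for every prime $p$, every ring morphism $R\to\overline{\mathbb{F}}_p$ sends $\theta$ into $\mathbb{F}_p$. Then $\theta\in\mathbb{Q}$.*

*Proof.* By [1, Proposition 5.23], there is a nonzero $s\in\mathbb{Z}[\theta]$ such that every morphism $\mathbb{Z}[\theta]\to\overline{\mathbb{F}}_p$ which does not kill $s$ extends to $R$. Assume that $\theta\notin\mathbb{Q}$. We construct such a morphism sending $\theta$ outside $\mathbb{F}_p$, which is a contradiction.

If $\theta$ is transcendental, choose $p$ such that the polynomial $s$ is nonzero modulo $p$. Send $\theta$ to an element of $\overline{\mathbb{F}}_p\setminus\mathbb{F}_p$ which is not a root of $s$.

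Otherwise $\mathbb{Z}[\theta]\cong\mathbb{Z}[t]/(g)$, where $g$ is primitive and irreducible of degree at least $2$. In this ring, $s$ divides some nonzero integer $N$. There are infinitely many primes modulo which $g$ has no root [15, Theorem 1]. Choose one which divides neither $N$ nor the leading coefficient of $g$, and send $\theta$ to a root of $g$ in $\overline{\mathbb{F}}_p$. ∎

**Theorem 4.4.** *Let $A$ be an arithmetic bialgebra with Haar functional $h$. Then $h(\mathrm{tr}(e))\in\mathbb{Q}$ for every idempotent $e\in M_n(A)$.*

*Proof.* Set $x=\mathrm{tr}(e)$ and $\theta=h(x)$. Choose a finite-dimensional subcoalgebra $C$ containing $1$ and the entries of $e$. Let $\eta$ be an arithmetic trace on $\langle C\rangle$ with $\eta|_C=h|_C$.

We first replace $A$ by a finitely presented bialgebra. Let $c_1,\dots,c_m$ be a basis of $C$, and write $\Delta(c_i)=\sum_{j,l}\delta_i^{jl}\,c_j\otimes c_l$. The free algebra $T=\mathbb{C}\langle t_1,\dots,t_m\rangle$ is a bialgebra, with
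$$\Delta(t_i)=\sum_{j,l}\delta_i^{jl}\,t_j\otimes t_l,\qquad \varepsilon(t_i)=\varepsilon(c_i).$$
The assignment $t_i\mapsto c_i$ defines a bialgebra morphism $\pi:T\to\langle C\rangle$. For $c\in C$, let $\tilde c$ be the unique linear combination of the $t_i$ such that $\pi(\tilde c)=c$. Applying this to each entry of $e$ gives a matrix $\tilde e$.

The span $W$ of the words of length at most $2$ in the $t_i$ is a finite-dimensional subcoalgebra of $T$. The subspace $N=W\cap\ker\pi$ is the kernel of a coalgebra morphism, so
$$\Delta(N)\subseteq N\otimes W+W\otimes N,\qquad \varepsilon(N)=0.$$
It contains $\tilde1-1$ and the entries of $\tilde e^2-\tilde e$. Fix a basis $r_1,\dots,r_s$ of $N$. Choose a finitely generated subring $R\subseteq\mathbb{C}$ containing:

- (a) the numbers $\delta_i^{jl}$ and $\varepsilon(c_i)$, and the coefficients of $\tilde1$, of the entries of $\tilde e$, and of the $r_a$;
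- (b) coefficients expressing each $\Delta(r_a)$ as a linear combination of tensors $r_b\otimes w$ and $w\otimes r_b$, where $w$ is a word of length at most $2$;
- (c) the coordinates of $\tilde1-1$ and of the entries of $\tilde e^2-\tilde e$ in the basis $r_1,\dots,r_s$;
- (d) the values of $\eta$ on all words in $c_1,\dots,c_m$.

This is possible because (a), (b) and (c) are finite lists and $\eta$ is arithmetic. Note that $\theta=\eta(x)$ lies in $R$.

Let $A_R=R\langle t_1,\dots,t_m\rangle/(r_1,\dots,r_s)$. By (a) and (b), it is a bialgebra over $R$. By (c), the equalities $\tilde1=1$ and $\tilde e^2=\tilde e$ hold in $A_R$. By (d), the functional $\eta\circ\pi$ induces an $R$-linear trace $\eta_R:A_R\to R$, with $\eta_R(1)=1$ and $\eta_R(\tilde x)=\theta$.

Since $\Delta(x)\in C\otimes C$ and $\eta|_C=h|_C$, equation (1) holds at $x$ with $\eta$ in place of $h$. The map $c\mapsto\tilde c$ is a coalgebra morphism, so in $A_R$ we obtain
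$$(\mathrm{id}\otimes\eta_R)\Delta(\tilde x)=\theta\,\tilde1=\theta\,1=(\eta_R\otimes\mathrm{id})\Delta(\tilde x).$$

Now let $f:R\to\overline{\mathbb{F}}_p$ be any ring morphism. Extending scalars along $f$ gives a bialgebra $\overline{\mathbb{F}}_p\otimes_RA_R$, an idempotent matrix and a trace which satisfy the hypotheses of Proposition 4.2. Hence $f(\theta)\in\mathbb{F}_p$. By Lemma 4.3, we conclude that $\theta\in\mathbb{Q}$. ∎

With Example 3.4, this recovers Zalesskii's theorem. It also has the following spectral consequence.

**Corollary 4.5.** *Let $A$ be an arithmetic CQG algebra, and let $y\in M_n(A)$ be self-adjoint and a root of a nonzero complex polynomial. Then every atom of the spectral measure of $y$ with respect to $h\circ\mathrm{tr}$ has rational mass.*

*Proof.* Since $h$ is faithful, $M_n(A)$ embeds in its reduced C\*-completion. There $y$ has finite spectrum, so its spectral projections are polynomials in $y$. They are therefore idempotents in $M_n(A)$, and Theorem 4.4 applies. ∎

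## 5 Matrix Models and Quantum Subgroups

We now turn to showing that particular quantum groups are arithmetic. In this section, the traces $\eta$ are built by convolution from traces on simpler algebras. For a unitary corepresentation $u$, let $A_u$ be the sub-bialgebra generated by its entries.

**Lemma 5.1.** *Let $A$ be a CQG algebra. Suppose that for every unitary corepresentation $u$, there are arithmetic traces $\varphi_1,\dots,\varphi_m$ on $A_u$ such that the matrices $\varphi_i[u]$ are contractions whose space of common fixed vectors is $\mathrm{Fix}(u)$. Then $A$ is arithmetic.*

*Proof.* Let $C$ be a finite-dimensional subcoalgebra containing $1$. By taking direct sums, choose $u$ whose entries span a space containing $C$. Set $\varphi=\frac1m\sum_i\varphi_i$ and $M=\varphi[u]$.

The matrix $M$ is a contraction. By strict convexity of the norm, its fixed vectors are the common fixed vectors of the $\varphi_i[u]$. By the mean ergodic theorem, the averages $\frac1N\sum_{j<N}M^j$ converge to the orthogonal projection onto $\mathrm{Fix}(u)$, which is $h[u]$. The polynomials in $M$ form a closed subspace, so $h[u]=P(M)$ for some polynomial $P$.

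Let $\eta=P(\varphi)$, computed in the convolution algebra of $A_u$. It is an arithmetic trace by Lemma 3.2(4), and $\eta[u]=P(M)=h[u]$. Its restriction to $\langle C\rangle$ is the required trace. ∎

The next definition is a form of inner faithfulness [2] and of topological generation [5], stated in terms of invariant vectors.

**Definition 5.2.** A nonempty family of $*$-algebra morphisms $\pi_i:A\to B_i$ out of a CQG algebra is **generating** if, for every unitary corepresentation $u\in M_d(A)$,
$$\mathrm{Fix}(u)=\{v\in\mathbb{C}^d:\pi_i(u)v=v\text{ for all }i\}.$$

**Proposition 5.3.** *Let $A$ be a CQG algebra with a generating family $(\pi_i)$. Suppose that each $\pi_i$ is either a finite-dimensional $*$-representation, or a Hopf $*$-algebra morphism to an arithmetic CQG algebra. Then $A$ is arithmetic.*

*Proof.* Fix $u\in M_d(A)$, and set $F_i=\{v:\pi_i(u)v=v\}$. Finitely many of the $F_i$ already have intersection $\mathrm{Fix}(u)$. By Lemma 5.1, it suffices to find for each $i$ an arithmetic trace $\varphi_i$ on $A_u$ such that $\varphi_i[u]$ is a contraction with fixed space $F_i$.

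Suppose first that $\pi_i:A\to M_r(\mathbb{C})$. Let $\varphi_i$ be its normalized character, which is arithmetic by Lemma 3.2. Let $U=\pi_i(u)$, a unitary on $\mathbb{C}^d\otimes\mathbb{C}^r$. For an orthonormal basis $\xi_1,\dots,\xi_r$, define isometries by $J_av=v\otimes\xi_a$. Then
$$\varphi_i[u]=\frac1r\sum_a J_a^*UJ_a$$
is a contraction. By strict convexity, it fixes $v$ if and only if $J_a^*UJ_av=v$ for all $a$. Since $\|UJ_av\|=\|v\|$, this holds if and only if $UJ_av=J_av$ for all $a$, which means that $v\in F_i$.

Suppose next that $\pi_i$ is a Hopf $*$-algebra morphism to an arithmetic CQG algebra with Haar functional $h_i$. Apply Definition 3.3 to the span of $1$ and the entries of $\pi_i(u)$, obtaining a trace $\eta_i$. Set $\varphi_i=\eta_i\circ\pi_i$ on $A_u$. Then $\varphi_i[u]=h_i[\pi_i(u)]$, which is the orthogonal projection onto $F_i$. ∎

Recall that a representation is **inner faithful** if its kernel contains no nonzero Hopf ideal [2].

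**Corollary 5.4.** *A CQG algebra $A$ is arithmetic, and so Question 2.4 has a positive answer for $A$, in each of the following cases:*

1. *its finite-dimensional $*$-representations separate points;*
2. *it is of Kac type and has an inner faithful finite-dimensional $*$-representation $\pi$.*

*Proof.* In case (1), the family of all finite-dimensional $*$-representations is clearly generating.

In case (2), suppose that $\pi(u)v=v$, and let $\rho_j$ be the entries of $uv-v$. Then $\varepsilon(\rho_j)=0$, and
$$\Delta(\rho_j)=\sum_l u_{jl}\otimes\rho_l+\rho_j\otimes1,\qquad S(\rho_j)=-\sum_l u_{lj}^*\rho_l.$$
So the $\rho_j$ generate a Hopf ideal inside $\ker\pi$, and hence they vanish. Thus $\pi$ alone is generating. ∎

Case (1) includes all compact groups and all finite quantum groups. It also includes $O_N^+$ and $U_N^+$ for $N\ne3$ [7], and the quantum permutation groups $S_N^+$ [5]. Case (2) includes the quantum permutation group of every complex Hadamard matrix, since this is by definition the Hopf image of a matrix model [2].

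## 6 Tensor Products and Free Products

Wang showed that the tensor product [20] and the free product [19] of two CQG algebras are again CQG algebras. The Haar state of the free product is the free product of the Haar states. We show that both constructions preserve our class.

**Proposition 6.1.** *Arithmetic CQG algebras are closed under Hopf $*$-subalgebras, directed unions, tensor products and free products.*

*Proof.* The first two cases are immediate from Definition 3.3, because a Haar functional restricts to a Haar functional.

For $A_1\otimes A_2$, consider the Hopf $*$-algebra morphisms $\pi_1=\mathrm{id}\otimes\varepsilon$ and $\pi_2=\varepsilon\otimes\mathrm{id}$. We have $(\pi_1\otimes\pi_2)\Delta=\mathrm{id}$, so each unitary corepresentation factors as $u=\pi_1(u)\pi_2(u)$. Hence $(\pi_1,\pi_2)$ is generating, and Proposition 5.3 applies.

For free products, we use two facts about the free product of unital functionals $\eta_1$ and $\eta_2$, neither of which needs positivity [12, Lectures 5 and 6]. First, it is a trace if $\eta_1$ and $\eta_2$ are traces. Second, its value on a word is a polynomial with integer coefficients in the values of the $\eta_i$ on products of subsequences of letters from a single factor. This polynomial depends only on which factor each letter comes from.

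Let $C$ be a finite-dimensional subcoalgebra of the free product containing $1$. Choose finite-dimensional subcoalgebras $D_i\subseteq A_i$ containing $1$, and an integer $L\ge1$, such that $C$ lies in the span of the words of length at most $L$ in $D_1\cup D_2$. The span $D_i^L$ of the words of length at most $L$ in $D_i$ is a subcoalgebra which generates $\langle D_i\rangle$. So there is an arithmetic trace $\eta_i$ on $\langle D_i\rangle$ which agrees with $h_i$ on $D_i^L$.

The algebra $\langle D_1\cup D_2\rangle$ is the free product of $\langle D_1\rangle$ and $\langle D_2\rangle$. Let $\eta$ be the free product of $\eta_1$ and $\eta_2$. By the first fact, $\eta$ is a trace. By the second fact, it is arithmetic, and it agrees with $h$ on words of length at most $L$. Hence $\eta|_C=h|_C$. ∎

## 7 Crossed Products

Crossed products combine a compact group with an arbitrary discrete group, so they may have very few finite-dimensional representations. In the connected case, we will use traces which are not positive. We write $\mathcal{O}(K)$ for the CQG algebra of representative functions on a compact group $K$.

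**Definition 7.1.** [20] Let a discrete group $\Gamma$ act on a compact group $K$ by continuous automorphisms. The **crossed product** $\mathcal{O}(K)\rtimes\Gamma$ is the CQG algebra generated by the Hopf $*$-subalgebras $\mathcal{O}(K)$ and $\mathbb{C}\Gamma$, subject to $\gamma f\gamma^{-1}=\gamma\cdot f$. Its Haar functional is
$$h(f\gamma)=\delta_{\gamma,1}\int_K f.$$

**Proposition 7.2.** *If $K$ is a profinite group or a compact connected Lie group, then $\mathcal{O}(K)\rtimes\Gamma$ is arithmetic for every $\Gamma$ and every action.*

*Proof.* For a $\Gamma$-invariant functional $\varphi$ on $\mathcal{O}(K)$, define
$$\varphi^\Gamma(f\gamma)=\delta_{\gamma,1}\,\varphi(f).$$
This is a trace, and $(\varphi*\psi)^\Gamma=\varphi^\Gamma*\psi^\Gamma$. By Lemma 3.2(1), $\varphi^\Gamma$ is arithmetic provided that the following holds:

(†) For all $f_1,\dots,f_m\in\mathcal{O}(K)$ and every finitely generated subgroup $\Gamma_0\subseteq\Gamma$, the values of $\varphi$ on products of $\Gamma_0$-translates of the $f_i$ lie in a finitely generated ring.

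Suppose that $K$ is profinite. Then the $f_i$ factor through a finite quotient $F$, and a product of $l$ translates factors through a group morphism $K\to F^l$. Its integral is an average of products of values of the $f_i$, taken over a subgroup of $F^l$. So it lies in the ring generated by $1/|F|$ and the values of the $f_i$. Thus the Haar integral satisfies (†), and $h$ itself is arithmetic.

Suppose now that $K$ is a connected Lie group. Let $Z$ be the identity component of its centre, and let $\mathfrak{s}$ be the derived subalgebra of its Lie algebra. Choose a basis $(X_a)$ of $\mathfrak{s}$ which is orthonormal for the negative of the Killing form. Consider the functionals
$$\varepsilon(f)=f(1),\qquad \mu(f)=\int_Zf,\qquad \Omega(f)=\sum_a(X_a^2f)(1).$$
They are invariant under all continuous automorphisms of $K$. We check (†) for each of them, the case of $\varepsilon$ being clear.

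For $\mu$, the restriction of $f_i$ to $Z$ is a finite linear combination of characters, and its translates have the same coefficients. So the values of $\mu$ lie in the ring generated by these coefficients.

For $\Omega$, the Leibniz rule expresses $\Omega(g_1\cdots g_l)$ as an integer polynomial in the numbers $g_j(1)$, $(X_ag_j)(1)$ and $\Omega(g_j)$. If $g=\gamma\cdot f_i$, then $g(1)=f_i(1)$ and $\Omega(g)=\Omega(f_i)$. The numbers $(X_ag)(1)$ are obtained from the numbers $(X_bf_i)(1)$ by applying the matrix of $\gamma^{-1}$ on $\mathfrak{s}$. For $\gamma\in\Gamma_0$, the entries of this matrix lie in the ring generated by the entries for a finite symmetric generating set of $\Gamma_0$. This proves (†).

Now let $C$ be a finite-dimensional subcoalgebra. It lies in the span of elements $f\gamma$, where $f$ is a matrix coefficient of one of finitely many irreducible representations $\rho$ of $K$. On $\rho$, the functional $\Omega$ acts by a scalar $c_\rho$, which is zero exactly when $\mathfrak{s}$ acts trivially. The functional $\mu$ acts by $1$ if $Z$ acts trivially, and by $0$ otherwise. Since $K$ is connected, $\rho$ is trivial exactly when both $\mathfrak{s}$ and $Z$ act trivially.

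Choose a polynomial $P$ with $P(0)=1$ which vanishes at the nonzero $c_\rho$. Then $\mu*P(\Omega)$ agrees with the Haar integral on the coefficients of each $\rho$. So $\eta=(\mu*P(\Omega))^\Gamma$ agrees with $h$ on $C$, and it is arithmetic by Lemma 3.2(4). ∎

## 8 Separating Examples

In this last section, we give examples which mark the limits of our definitions and of Theorem 4.4. We will twice use the following observation. If a finitely generated subring $R\subseteq\mathbb{C}$ contains $c/l$ for all integers $l\ge1$, then $c=0$. Otherwise the finitely generated ring $R[1/c]$ would contain $\mathbb{Q}$, which is impossible because it maps onto a finite field.

The first example shows why Definition 3.3 does not simply ask for $h$ to be an arithmetic trace.

**Example 8.1.** The algebra $\mathcal{O}(SU(2))$ is arithmetic by Corollary 5.4. Let $a$ be the top left matrix entry. Then $h((aa^*)^l)=1/(l+1)$ for all $l\ge0$. So $h$ is not an arithmetic trace.

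The second example shows that the Kac condition in Question 2.4 is needed.

**Example 8.2.** For $0<q<1$, the CQG algebra of $SU_q(2)$ [21] has generators $\alpha$ and $\gamma$ which satisfy, among other relations,
$$\alpha^*\alpha+\gamma^*\gamma=1,\qquad \alpha\alpha^*+q^2\gamma^*\gamma=1,\qquad \gamma\gamma^*=\gamma^*\gamma.$$
Its Haar state satisfies $h(\gamma^*\gamma)=1/(1+q^2)$. Let $v$ be the column with entries $\alpha$ and $\gamma$. Then $e=vv^*$ is idempotent, and
$$h(\mathrm{tr}(e))=h\big(1+(1-q^2)\gamma^*\gamma\big)=\frac{2}{1+q^2}.$$
This is irrational whenever $q^2$ is irrational.

The third example shows that Theorem 4.4 does not pass to C\*-completions.

**Example 8.3.** Let $\vartheta\in(0,1)$ be irrational, and set $q=e^{2\pi i\vartheta}$. The quantum double torus of Hajac and Masuda [10] is the direct sum of two $*$-algebras. The first is generated by commuting unitaries $a$ and $d$, and the second by unitaries $b$ and $c$ with $bc=qcb$. It is a CQG algebra in which $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ is a unitary corepresentation.

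Its Haar functional is half the sum of the two constant terms. On words in the generators and their adjoints, it takes values in $\mathbb{Z}[\frac12,q,q^{-1}]$. So this CQG algebra is arithmetic, and Theorem 4.4 applies. However, the completion of the second summand contains a projection of trace $\vartheta$ [14], whose Haar trace is $\vartheta/2$.

The last example is of Kac type but is not arithmetic. It also shows that Proposition 7.2 fails for general compact Lie groups.

**Example 8.4.** Let $K=(SU(2)\times SU(2))\rtimes\{1,\sigma\}$, where $\sigma$ exchanges the factors. Let $\Gamma$ be a finitely generated dense subgroup of the first factor, acting on $K$ by conjugation. The crossed product $A=\mathcal{O}(K)\rtimes\Gamma$ is of Kac type.

For $f\in\mathcal{O}(SU(2))$, let $\hat f\in\mathcal{O}(K)$ vanish on the identity component and satisfy $\hat f((x,y)\sigma)=f(x)$. Then $z=\hat1$ is an idempotent with $h(z)=\frac12$. Conjugation by $\gamma\in\Gamma$ sends $(x,y)\sigma$ to $(\gamma x,y\gamma^{-1})\sigma$, so $\Gamma$ acts on the functions $\hat f$ by left translation.

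Let $C$ be a finite-dimensional subcoalgebra containing $1$, $z$, a finite symmetric generating set of $\Gamma$, and the functions $\hat f$ for the four matrix entries $f$ of $SU(2)$. Then $\langle C\rangle$ contains $\Gamma$ and every $\hat f$.

For any trace $\eta$ on $\langle C\rangle$, the functional $f\mapsto\eta(\hat f)$ is invariant under left translation by $\Gamma$. Each $f$ lies in a finite-dimensional representation of $SU(2)$, and $\Gamma$ is dense, so this functional is invariant under $SU(2)$. Therefore $\eta(\hat f)=\eta(z)\int f$. If $\eta$ is arithmetic, then the moments in Example 8.1 force $\eta(z)=0$. So $\eta|_C\ne h|_C$, and $A$ is not arithmetic.

The idempotent $z$ has rational Haar trace, so this is not a counterexample to Question 2.4. We do not know whether every idempotent matrix over this algebra has rational Haar trace. A complete answer to Question 2.4 will need to handle direct summands such as $zA$, which have no arithmetic trace taking a nonzero value at their unit.
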